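\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

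\begin{document}

\title[Optimal Upper Tails for Intermediate Singular Values]
{Optimal Upper Tails for Intermediate Singular Values\\
of Heavy-Tailed Inhomogeneous Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an $n\times n$ matrix $A$ whose entries are independent, centered, of
variance one and uniformly anti-concentrated. Their laws may differ and may
depend on $n$. We show that for all $1\le l\le n$ and $t\ge1$, with
$k=n+1-l$,
\[
 \PP\Bigl(s_k(A)>Ct\frac{l}{\sqrt k}\Bigr)
 \le\exp\Bigl(-c\min\Bigl\{t^2l^2,\ k\log\Bigl(e+\frac{tl}{n}\Bigr)\Bigr\}\Bigr),
\]
and that this is optimal, up to the constants, for every $n$, $l$ and $t$.
The exponent $\min\{tl,n\}$ of Fernandez and Polavarapu is thereby replaced by
Szarek's Gaussian exponent $t^2l^2$ throughout the range in which two moments
permit it, and the restriction $l\le(1-\delta)n$ disappears. We also find the
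best constant at the lower edge: for $l\le c_\eps n$, one has
$s_{n+1-l}(A)\le(\pi/2+\eps)l/\sqrt n$ outside an event of probability
$2\exp(-c_\eps\min\{l^2,n\})$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a real
$n\times n$ matrix $A$. The number $s_{n+1-l}(A)$ is the distance, in operator
norm, from $A$ to the matrices of corank at least $l$. An upper bound on it
therefore certifies that the system $Ax=y$ is unstable in $l$ directions at
once. For a random matrix with standardized independent entries one expects
$s_{n+1-l}(A)$ to have order $l/\sqrt n$. We ask how unlikely it is to be
larger.

\medskip\noindent
For Gaussian matrices, Edelman~\cite{Edelman} found the law of the least
singular value, and Szarek~\cite{Szarek90,Szarek91} proved that
$s_{n+1-l}\asymp l/\sqrt n$ with probability $1-Ce^{-cl^2}$. For other
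distributions, the case $l=1$ of the upper bound is due to Rudelson and
Vershynin~\cite{RV}, with an exponential tail by Nguyen and Vu~\cite{NV} and a
finite-variance version by Tatarko~\cite{Tatarko}. Wei~\cite{Wei} obtained the
tail $e^{-ctl}$ at level $Ctl/\sqrt n$ for a class of i.i.d.\ subgaussian
matrices, and remarked that the true exponent should be quadratic in $l$.
The work closest to ours is that of Fernandez and Polavarapu~\cite{FP}.
Assuming only \textnormal{(A1)--(A2)} below, they proved
\begin{equation}\label{eq:FP}
 \PP\Bigl(s_{n+1-l}(A)>C_\delta t\frac l{\sqrt n}\Bigr)
 \le\exp\bigl(-c_\delta\min\{tl,n\}\bigr),
 \qquad t\ge1,\quad l\le(1-\delta)n.
\end{equation}
Quadratic exponents are known for the opposite tail of i.i.d.\ subgaussian
matrices; see Nguyen~\cite{Nguyen}, and also~\cite{DSW}.

\medskip\noindent
Here we determine the optimal form of \eqref{eq:FP} under the same hypotheses.

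\subsection*{Main results}

\noindent The entries $\xi_{ij}$ of $A$ are independent and real, and for some
$a>0$ and $b\in(0,1)$ they all satisfy
\[
 \textnormal{(A1)}\quad \EE\xi_{ij}=0,\ \ \EE\xi_{ij}^2=1,
 \qquad\qquad
 \textnormal{(A2)}\quad \sup_{z\in\R}\PP(|\xi_{ij}-z|<a)\le b.
\]

\begin{theorem}[Upper tail for every singular value]\label{thm:main}
There are $c,C>0$, depending only on $a,b$, with the following property.
If $A$ satisfies \textnormal{(A1)--(A2)}, $1\le l\le n$, $k=n+1-l$ and $t\ge1$,
then
\[
 \PP\Bigl(s_{n+1-l}(A)>Ct\frac l{\sqrt k}\Bigr)
 \le\exp\Bigl(-c\min\Bigl\{t^2l^2,\ k\log\Bigl(e+\frac{tl}n\Bigr)\Bigr\}\Bigr).
\]
In particular, \eqref{eq:FP} holds with $\min\{t^2l^2,n\}$ in place of
$\min\{tl,n\}$.
\end{theorem}

\noindent Near the lower edge we can locate the singular values to first order
with the same probability.

\begin{theorem}[Sharp constant at the lower edge]\label{thm:sharp}
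Let $A$ satisfy \textnormal{(A1)--(A2)}. There is a deterministic number
$\rho_A\in[1,C(a,b)]$ such that the following holds. For every $\eps\in(0,1)$
there is $c=c(a,b,\eps)>0$ such that, for $1\le l\le cn$,
\[
 \PP\Bigl(\Bigl|s_{n+1-l}(A)-\frac{\pi}{2\rho_A}\frac l{\sqrt n}\Bigr|
 >\eps\frac l{\sqrt n}\Bigr)\le2\exp\bigl(-c\min\{l^2,n\}\bigr).
\]
If the entries are i.i.d.\ with a law not depending on $n$, then
$\rho_A\to1$ as $n\to\infty$.
\end{theorem}

\noindent Since $\rho_A\ge1$, the bound
$s_{n+1-l}(A)\le(\pi/2+\eps)l/\sqrt n$ holds with this probability in the whole
class, and $\pi/2$ cannot be lowered. The factor $\rho_A$ is needed because
part of the variance may sit on values that are almost never observed.

\begin{proposition}[Optimality]\label{prop:optimal}
There is an absolute constant $C$ such that, for all $1\le l\le n$ and $t\ge1$,
some matrix with i.i.d.\ entries satisfying \textnormal{(A1)--(A2)} with
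$a=b=1/2$ obeys, with $k=n+1-l$,
\[
 \PP\Bigl(s_{n+1-l}(A)>t\frac l{\sqrt k}\Bigr)
 \ge\exp\Bigl(-C\min\Bigl\{t^2l^2,\ k\log\Bigl(e+\frac{tl}n\Bigr)\Bigr\}\Bigr).
\]
\end{proposition}

\noindent Assumption \textnormal{(A2)} cannot be dropped. Let the diagonal
entries be random signs, and let each other entry be $\pm n^2$ with probability
$n^{-4}/2$ each and $0$ otherwise. Then \textnormal{(A1)} holds, but all
singular values equal $1$ with probability at least $1-n^{-2}$.

\subsection*{Consequences}

\noindent The first corollary extends Szarek's two-sided estimate.
In~\cite[Corollary~1.2]{FP} the failure probability is $Ce^{-cl}$.

\begin{corollary}[Two-sided bound]\label{cor:square}
Let $A$ satisfy \textnormal{(A1)--(A2)} and let $\delta\in(0,1)$. With $c,C>0$
depending only on $a,b,\delta$, for all $1\le l\le(1-\delta)n$,
\[
 \PP\Bigl(c\frac l{\sqrt n}\le s_{n+1-l}(A)\le C\frac l{\sqrt n}\Bigr)
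 \ge1-C\exp\bigl(-c\min\{l^2,n\}\bigr).
\]
\end{corollary}

\begin{corollary}[Rectangular matrices]\label{cor:rect}
Let $A'$ be an $N\times n$ matrix, $N\ge n$, with independent entries satisfying
\textnormal{(A1)--(A2)}. Let $1\le l\le n$, $k=n+1-l$, $d=N-n+l$ and $t\ge1$.
With the constants of Theorem~\ref{thm:main},
\[
 \PP\Bigl(s_{n+1-l}(A')>Ct\frac d{\sqrt k}\Bigr)
 \le\exp\Bigl(-c\min\Bigl\{t^2d^2,\ k\log\Bigl(e+\frac{td}N\Bigr)\Bigr\}\Bigr).
\]
\end{corollary}

\subsection*{Comparison with local laws}

\noindent The location $\pi l/(2\sqrt n)$ is the Marchenko--Pastur prediction.
Local laws at the hard edge were proved in~\cite{CMS,KM} for i.i.d.\ entries
under subgaussian, respectively fourth-moment and truncation, hypotheses.
Aggarwal~\cite{Aggarwal} proved a bulk local law for Wigner matrices with
$2+\eps$ moments by conditioning on the positions of the large entries.
Deformed Wigner matrices are treated in~\cite{KY,HKR}. These results are more
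precise than Theorem~\ref{thm:sharp} about typical errors, but they do not give
failure probabilities of order $e^{-cl^2}$. Moreover, under
\textnormal{(A1)--(A2)} even the global Marchenko--Pastur law can fail.

\subsection*{Proof strategy}

\noindent The proofs in~\cite{Wei,FP} use $O(l)$ selected columns. A
heavy-tailed column is long with constant probability, so such a block is bad
with probability $e^{-O(l)}$. We use all the entries instead.

We write $A/\sqrt n=M+W$, where $M$ carries the heavy tails and $W$ consists of
random signs with bounded weights. This is a Bernoulli decomposition in the
spirit of~\cite{AGKW}. The matrix $M$ enters only through one macroscopic
number. That number concentrates at speed $n$, and Jensen's inequality shows
that it is essentially at least $1$. This explains both the cap $n$ and the
constant $\pi/2$.

The main step is to show, at speed $(n\eta)^2$, that the Stieltjes transform of
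$M+W$ at scale $\eta$ nearly solves the equation for free convolution with a
semicircle law~\cite{Biane}. Testing the resolvent equation against
deterministic matrices is standard~\cite{HKR}, as is a bootstrap in
$\eta$~\cite{ESY}. To reach the required probability we replace the usual
cumulant expansion by an exact formula for one sign flip, used as an
exchangeable pair as in Chatterjee~\cite{Chatterjee}. The errors are controlled
by the Euclidean norm of the diagonal of the resolvent. We bound this norm by
greedily deleting the columns on which the resolvent is large.

\subsection*{Organization of the paper}

\noindent Section~\ref{sec:prelim} contains the decomposition and the
deterministic tools. Section~\ref{sec:edge} proves the lower-edge estimate.
Section~\ref{sec:bulk} treats the macroscopic scale and deduces the results
stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

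Unless we say otherwise, $c,C>0$ depend only on $a,b$ and may differ between
occurrences. We write $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_2$ for the
operator, Hilbert--Schmidt and Euclidean norms, and $\preceq$ for the
semidefinite order. For a $2n\times2n$ matrix $B$, let
$\langle B\rangle=\frac1{2n}\tr B$ and let $\diag B$ be the vector of its
diagonal entries. Put
\[
 K=(1-b)^{-1/2},\qquad \sigma^2=a^2(1-b)/8 .
\]

\subsection{Random signs and small-ball estimates}

\begin{lemma}\label{lem:split}
If $\xi$ satisfies \textnormal{(A1)--(A2)}, then $\sigma^2\le1/2$ and $\xi$ has
the law of $\mu+w\zeta$, where $\zeta$ is a uniform sign independent of
$(\mu,w)$, and
\[
 0\le w\le K,\qquad \EE w^2=\sigma^2,\qquad \EE\mu=0,\qquad\EE\mu^2=1-\sigma^2.
\]
\end{lemma}

\begin{proof}
Let $\xi',\xi''$ be independent copies of $\xi$ and $u=|\xi'-\xi''|/2$.
By \textnormal{(A2)} and Chebyshev's inequality,
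$\PP(a/2\le u\le K)\ge(1-b)/2$. Hence $v=\EE u^2\one_{\{u\le K\}}$ lies in
$[\sigma^2,1/2]$. Toss an independent coin with success probability
$\sigma^2/v$. If it succeeds and $u\le K$, put $(\mu,w)=((\xi'+\xi'')/2,u)$.
Otherwise put $(\mu,w)=(\xi',0)$. Since $\xi',\xi''$ are exchangeable,
$\mu+w\zeta$ has the law of $\xi'$. The moment identities follow.
\end{proof}

Applying the lemma independently to each entry, we may assume that
\[
 X:=A/\sqrt n=M+W,\qquad M=(\mu_{ij})/\sqrt n,\qquad
 W=(w_{ij}\zeta_{ij})/\sqrt n .
\]
Let $\cF$ be generated by all the $\mu_{ij}$ and $w_{ij}$. The matrix
$(w_{ij}^2-\sigma^2)$ has independent bounded centered entries. Its operator
norm $\Lambda$ therefore satisfies \cite[Theorem~4.4.5]{Vershynin}
\begin{equation}\label{eq:Lambda}
 \PP(\Lambda>u)\le2e^{-cu^2}\qquad(u\ge C\sqrt n).
\end{equation}
The next lemma is a special case of~\cite[Proposition~2.3]{FP}.

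\begin{lemma}\label{lem:smallball}
If $Z$ is a row or column of $A$ and $0\preceq Q\preceq I$ is deterministic,
then $\PP(Z^TQZ<c\tr Q)\le Ce^{-c\tr Q}$.
\end{lemma}

\begin{proof}
Write $Z_i=\mu_i+w_i\zeta_i$ and $S=\sum_iw_i^2Q_{ii}$. Since
$\sum_iQ_{ii}^2\le\tr Q$, Hoeffding's inequality gives
$S\ge\frac12\sigma^2\tr Q$ with probability $1-e^{-c\tr Q}$. Given $\cF$, the
function $f=\|Q^{1/2}Z\|_2$ of the signs is convex and $K$-Lipschitz, with mean
square at least $S$. By Talagrand's inequality~\cite[Theorem~6.6]{Talagrand},
$f$ differs from its root mean square by more than $u$ with probability at most
$Ce^{-cu^2}$. Take $u=\sqrt S/2$.
\end{proof}

\subsection{Resolvent identities}

For an $n\times n$ matrix $Y$ and $\eta>0$, define
\[
 \cH(Y)=\begin{pmatrix}0&Y\\-Y^T&0\end{pmatrix},\qquad
 G_Y(\eta)=(\eta+\cH(Y))^{-1},
\]
and
\[
 m_Y(\eta)=\langle G_Y(\eta)\rangle=\frac1n\sum_{j=1}^n\frac{\eta}{s_j(Y)^2+\eta^2}.
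\]
The diagonal blocks of $G=G_Y(\eta)$ are $\eta(YY^T+\eta^2)^{-1}$ and
$\eta(Y^TY+\eta^2)^{-1}$. Each has trace $nm_Y(\eta)$. Also $G_{ji}=-G_{ij}$ for
$i\le n<j$. From $GG^T=G^TG=(G+G^T)/(2\eta)$ we get
\begin{equation}\label{eq:ward}
 \|G\|\le\frac1\eta,\qquad
 \|Ge_p\|_2^2=\|G^Te_p\|_2^2=\frac{G_{pp}}\eta,\qquad
 \|G\|_{HS}^2=\frac{2nm_Y(\eta)}\eta .
\end{equation}
The functions $\eta G_{pp}(\eta)$ and $\eta m_Y(\eta)$ are nondecreasing and
$m_Y(\eta)/\eta$ is nonincreasing. In particular, $\log m_Y$ is a $1$-Lipschitz
function of $\log\eta$.

For $J\subseteq\{1,\dots,n\}$, let $Y^J$ be $Y$ with the columns in $J$ deleted,
and put
\[
 P^J(\eta)=\eta\bigl((Y^J)^TY^J+\eta^2\bigr)^{-1},\qquad
 Q^J(\eta)=\eta^2\bigl(Y^J(Y^J)^T+\eta^2\bigr)^{-1}.
\]
We extend $P^J$ by zeros to an $n\times n$ matrix. Then $\eta P^J_{jj}(\eta)$ is
nondecreasing and $0\preceq Q^J\preceq I$. If $j\notin J$ and $Y_j$ is the $j$th
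column, the Schur complement and rank-one update formulas give
\begin{gather}
 P^J_{jj}=\frac{\eta}{\eta^2+Y_j^TQ^{J\cup\{j\}}Y_j},\label{eq:schur}\\
 0\preceq P^\emptyset-P^J\preceq\eta^{-1}I,\qquad
 \rank(P^\emptyset-P^J)\le|J|,\label{eq:rank}\\
 \tr Q^\emptyset=n\eta\, m_Y(\eta),\qquad
 0\le\tr Q^{J\cup\{j\}}-\tr Q^J\le1.\label{eq:trace}
\end{gather}
From now on $G=G_X$ and $m=m_X$.

\subsection{The self-consistent equation}

For a probability measure $\nu$ on $[0,\infty)$, put
$m_\nu(\omega)=\int\omega(s^2+\omega^2)^{-1}d\nu(s)$ and
$\kappa_\nu(\omega)=\omega/m_\nu(\omega)$. Then
$\kappa_\nu(\omega)\ge\omega^2$. By Cauchy--Schwarz,
$\kappa_\nu'(\omega)\ge2\omega$, so
\begin{equation}\label{eq:kappa}
 \kappa_\nu(\omega')-\kappa_\nu(\omega)\ge\omega'^2-\omega^2
 \qquad(\omega'\ge\omega>0).
\end{equation}
Hence the equation $m_\nu(\sigma^2\rho)=\rho$, that is,
$\kappa_\nu(\sigma^2\rho)=\sigma^2$, has at most one positive solution. Call it
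$\rho(\nu)$, and put $\rho(\nu)=0$ if there is none. We have
$\rho(\nu)\le1/\sigma$, and for $r>0$,
\begin{equation}\label{eq:rho}
 \rho(\nu)\ge r\iff m_\nu(\sigma^2r)\ge r .
\end{equation}
Let $\nu_M$ be the empirical measure of the singular values of $M$. Define
\[
 \rho_M=\rho(\nu_M),\qquad\cM=\{\rho_M\ge1/2\}\in\cF,
\]
and
\[
 R(\eta,x)=\log\frac{m_M(\eta+\sigma^2x)}{x},\qquad R(\eta)=R(\eta,m(\eta)).
\]
By the Lipschitz property above, $R(\eta,x)$ is $2$-Lipschitz in $\log x$, and
$R(\eta)$ is $2$-Lipschitz in $\log\eta$.

\begin{lemma}[Stability]\label{lem:stab}
Put $\eps_0=\sigma^2/16$. The following statements hold on $\cM$.
\begin{enumerate}
\item If $x>0$ and $|R(\eta,x)|\le\eps_0$, then
$\eta+\sigma^2x\ge\sigma^2/4$ and $c/(1+\eta)\le x\le2/\sigma$.
If also $\eta\le1$, then $|x-\rho_M|\le C(|R(\eta,x)|+\eta)$.
\item $|R(\eta)|\le C/\eta$ for $\eta\ge C$.
\end{enumerate}
\end{lemma}

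\begin{proof}
(1) Write $R=R(\eta,x)$, $\kappa=\kappa_{\nu_M}$, $\omega=\eta+\sigma^2x$ and
$\omega_*=\sigma^2\rho_M\in[\sigma^2/2,\sigma]$. Then
\[
 \kappa(\omega)=e^{-R}(\sigma^2+\eta/x),\qquad\kappa(\omega_*)=\sigma^2.
\]
If $\omega<\omega_*$, then \eqref{eq:kappa} gives
$\omega_*^2-\omega^2\le\sigma^2(1-e^{-R})\le\sigma^4/16$. Thus
$\omega\ge\sigma^2/4$ in all cases. Next,
$x\le2m_M(\omega)\le2/(\sigma^2x)$, so $x\le2/\sigma$ and $\omega\le\eta+2$.
Therefore
\[
 x\ge\tfrac12m_M(\omega)\ge\tfrac12\rho_M\min\{\omega/\omega_*,\omega_*/\omega\}
 \ge c/(1+\eta).
\]
For $\eta\le1$ we get
$|\omega^2-\omega_*^2|\le|\kappa(\omega)-\sigma^2|\le C(|R|+\eta)$, which gives
the last claim.

(2) Since $\langle\cH(W)^T\cH(W)\rangle\le K^2$, the resolvent identity gives
$|m(\eta)-m_M(\eta)|\le K/\eta^2$. For $\eta\ge1$ we have
$m_M(\eta)\ge\rho_M\omega_*/\eta\ge c/\eta$. Finally, replacing $\eta$ by
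$\eta+\sigma^2m(\eta)$ changes $\log m_M$ by at most $\eta^{-2}$.
\end{proof}

\subsection{From Stieltjes transforms to counting functions}

\begin{lemma}\label{lem:tauber}
For every $\eps>0$ there is $\delta\in(0,1)$ such that every positive measure
$\nu$ on $[0,\infty)$ with
\[
 \Bigl|\int\frac y{s^2+y^2}\,d\nu(s)-1\Bigr|\le\delta
 \qquad\text{for all }y\in[\delta,1/\delta]
\]
satisfies $|\frac\pi2\nu([0,1])-1|\le\eps$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $\nu_i$ with $\delta=1/i$. The measures
$(1+s^2)^{-1}d\nu_i$ have bounded mass, so a subsequence converges weakly on the
compact space $[0,\infty]$ to some $\tilde\nu$. For every $y>0$,
\[
 \int\frac{y(1+s^2)}{s^2+y^2}\,d\tilde\nu(s)=1 .
\]
Letting $y\to\infty$ shows that $\tilde\nu(\{\infty\})=0$. By uniqueness of
Stieltjes transforms, $d\tilde\nu=\frac2\pi(1+s^2)^{-1}ds$. Hence
$\nu_i([0,1])\to2/\pi$ along the subsequence, a contradiction.
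\end{proof}

\section{The Lower-Edge Estimate at Quadratic Speed}\label{sec:edge}

In this section $l$ is a real parameter.

\begin{proposition}\label{prop:local}
Let $0<\eps\le\eps_0/2$, and define
\[
 \cE_l=\cM\cap\{|R(\eta)|>\eps\text{ for some }\eta\ge l/n\}.
\]
There are $c_0,l_0>0$, depending only on $a,b,\eps$, such that
$\PP(\cE_l)\le e^{-c_0l^2}$ for all $l\ge l_0$.
\end{proposition}

\subsection{Setup}

By Lemma~\ref{lem:stab}(2), choose $\eta_+=\eta_+(a,b,\eps)\ge1$ such that
$|R(\eta)|\le\eps/4$ on $\cM$ for all $\eta\ge\eta_+$. Then $\cE_l$ is empty for
$l\ge n\eta_+$. We therefore assume
\[
 l_0\le l\le n\eta_+ .
\]
In particular, taking $l_0$ large makes $n$ large. After $\eta_+$ we fix a small
parameter $\gamma\in(0,1)$, then $c_0$, and finally $l_0$.

By Lemma~\ref{lem:stab}(1), there is $x_0=x_0(a,b)>0$ such that, for every
$\eta>0$,
\begin{equation}\label{eq:apriori}
 \cM\setminus\cE_{2n\eta}\subseteq
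 \cA(\eta):=\{m(\eta')\ge x_0\text{ for all }\eta'\in[2\eta,1]\}.
\end{equation}

\subsection{The diagonal of the resolvent}

\begin{lemma}\label{lem:deloc}
There are $t_0,n_0,c>0$, depending only on $a,b$, such that the following holds
for $n\ge n_0$, $n\eta\ge n^{1/3}$ and $u>0$. On $\cA(\eta)$, outside an event
of probability $4e^{-cun\eta}$,
\[
 \max_pG_{pp}(\eta)\le t_0+u,\qquad
 \sum_pG_{pp}(\eta)^2\le4nt_0^2+8u/\eta .
\]
\end{lemma}

\begin{proof}
We treat the block $P=P^\emptyset(\eta)$, with $Y=X$ in
\eqref{eq:schur}--\eqref{eq:trace}. The other block is handled by transposition.
We do not condition on $\cF$ in this proof.

\smallskip\noindent\textit{One column.}
Let $\cA^J$ be the event that $\tr Q^J(\eta')\ge x_0n\eta'$ for all
$\eta'\in[2\eta,1]$. It depends only on the columns outside $J$, and it contains
$\cA(\eta)$ by \eqref{eq:trace}. Fix $j\notin J$, and condition on columns
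outside $J\cup\{j\}$ for which $\cA^{J\cup\{j\}}$ holds. For
$\eta'\in[2\eta,1]$, Lemma~\ref{lem:smallball} gives
$X_j^TQ^{J\cup\{j\}}(\eta')X_j\ge c\eta'$ with probability
$1-Ce^{-cn\eta'}$. In that case \eqref{eq:schur} yields
\[
 P^J_{jj}(\eta)\le\frac{\eta'}\eta P^J_{jj}(\eta')\le C_0\frac{\eta'}\eta,
\]
where we may take $C_0\ge1$. Put $t_0=2C_0$. For $t_0\le t\le1/\eta$, take
$\eta'=t\eta/C_0$. We obtain, with $\lambda=cn\eta$,
\[
 \PP_j\bigl(P^J_{jj}(\eta)>t\bigr)\le Ce^{-2\lambda t},
\]
where $\PP_j$ and $\EE_j$ refer to column $j$ alone. For $t>1/\eta$ this is
trivial. Integrating the tail and using $n\eta\ge n^{1/3}$, we get
\begin{equation}\label{eq:onecol}
 \EE_j\Bigl[e^{\lambda P^J_{jj}}\one_{\{P^J_{jj}>t_0\}}
 \one_{\cA^{J\cup\{j\}}}\Bigr]\le2Ce^{-\lambda t_0}\le\frac1{2n}.
\end{equation}

\smallskip\noindent\textit{Greedy deletion.}
Start with $J_0=\emptyset$. As long as $P^{J_{s-1}}$ has a diagonal entry larger
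than $t_0$, let $j_s$ index its largest diagonal entry, call that entry $d_s$,
and put $J_s=J_{s-1}\cup\{j_s\}$. Let $\Sigma=\sum_sd_s$. Summing over all
possible sequences of distinct indices,
\[
 e^{\lambda\Sigma}\one_{\cA(\eta)}\le1+\sum_{r\ge1}\ \sum_{j_1,\dots,j_r}\
 \prod_{s=1}^r e^{\lambda P^{J_{s-1}}_{j_sj_s}}
 \one_{\{P^{J_{s-1}}_{j_sj_s}>t_0\}}\one_{\cA^{J_s}} .
\]
The $s$th factor does not involve the columns $j_1,\dots,j_{s-1}$. We may thus
integrate over the columns $j_1,j_2,\dots$ in this order, using
\eqref{eq:onecol} each time. This gives
$\EE e^{\lambda\Sigma}\one_{\cA(\eta)}\le\sum_{r\ge0}2^{-r}=2$. Hence
\[
 \PP(\cA(\eta)\cap\{\Sigma>u\})\le2e^{-\lambda u}.
\]

\smallskip\noindent\textit{Conclusion.}
Clearly $\max_jP_{jj}\le t_0+\Sigma$. For $t\ge t_0$, let $r$ be the first step
at which every diagonal entry of $P^{J_r}$ is at most $t$. Then
$r\le\#\{s:d_s>t\}$, and \eqref{eq:rank} gives
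\[
 \sum_j(P_{jj}-t)_+\le\tr(P-P^{J_r})\le\frac{\#\{s:d_s>t\}}\eta .
\]
Integrating over $t\ge t_0$ gives $\sum_j(P_{jj}-t_0)_+^2\le2\Sigma/\eta$.
Therefore $\sum_jP_{jj}^2\le2nt_0^2+4\Sigma/\eta$.
\end{proof}

Until Section~\ref{sub:completion}, put $\eta=l/n$, $G=G(\eta)$, $m=m(\eta)$ and
\[
 g=\|\diag G\|_2,\qquad\Theta=\sup_{\|B\|\le1}\|\diag(GB)\|_2\ge g .
\]
Let $\cR$ be the event that
\begin{equation}\label{eq:regular}
 m\le\frac2\sigma,\qquad
 \max_{p,q}|G_{pq}|\le\frac{\sqrt n}{10K},\qquad
 g\Theta\le C_1\frac{n^{3/2}}{\sqrt l},\qquad
 \Lambda\le\gamma\sqrt{nl}.
\end{equation}
Here $C_1=C_1(a,b)$ is fixed in the next proof. Define
\[
 \cB=(\cM\cap\{m\le2/\sigma\})\setminus\cR,\qquad
 l^*=\begin{cases}2l,&l\ge n^{1/3},\\2\sqrt{nl},&l<n^{1/3}.\end{cases}
\]

\begin{lemma}\label{lem:regular}
If $l_0$ is large enough, then
$\PP(\cB)\le\PP(\cE_{l^*})+6e^{-c'(l^2+\sqrt n)}$, where
$c'=c'(a,b,\eps,\gamma)>0$.
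\end{lemma}

\begin{proof}
By \eqref{eq:Lambda}, the last condition in \eqref{eq:regular} fails with
probability at most $2e^{-c\gamma^2nl}$, and $nl\ge\max\{n,l^2/\eta_+\}$. For
the other two conditions we work on $\cM\setminus\cE_{l^*}$ and assume
$m\le2/\sigma$. Then $\|G\|_{HS}\le Cn/\sqrt l$.

Suppose first that $l\ge n^{1/3}$. By \eqref{eq:apriori}, we may apply
Lemma~\ref{lem:deloc} with $u=l/(200K^2)\ge t_0$. Outside probability
$4e^{-cl^2}$, we get $G_{pp}\le l/(100K^2)$ for all $p$, and $g^2\le Cn$. By
\eqref{eq:ward}, $|G_{pq}|\le(G_{pp}/\eta)^{1/2}\le\sqrt n/(10K)$. Since
$\Theta\le\|G\|_{HS}$, the bound on $g\Theta$ follows. Note that
$l^2\ge\sqrt n$ in this case.

Suppose now that $l<n^{1/3}$. Apply Lemma~\ref{lem:deloc} at
$\eta_1=\sqrt\eta$, with $u=1$. The exceptional probability is
$4e^{-c\sqrt{nl}}$, and $\sqrt{nl}\ge\max\{l^2,\sqrt n\}$. Outside the
exceptional event, $G_1=G(\eta_1)$ has bounded diagonal entries, so its rows
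have norm at most $C\eta^{-1/4}$. By monotonicity $G_{qq}\le C\eta^{-1/2}$, so
the columns of $G$ have norm at most $C\eta^{-3/4}$. The identity
$G=G_1(I+(\eta_1-\eta)G)$ now gives
\[
 |G_{pq}|\le C\eta^{-1/4}(1+\eta^{1/2}\eta^{-3/4})\le C\sqrt{n/l}
 \le\sqrt n/(10K).
\]
For $\|B\|\le1$ it also gives
$|(GB)_{pp}|\le C\eta^{-1/4}(1+\eta^{1/2}\|GBe_p\|_2)$. Hence
\[
 g\Theta\le\Theta^2\le C\eta^{-1/2}\bigl(n+\eta\|G\|_{HS}^2\bigr)
 \le Cn^{3/2}/\sqrt l .\qedhere
\]
\end{proof}

\subsection{Flipping one sign}

For a $2n\times2n$ matrix $B$, define
\[
 D(B)=\bigl\langle B\,(\cH(W)-\sigma^2m)\,G\bigr\rangle .
\]
Let $\EE'$ denote expectation over the signs, given $\cF$.

\begin{lemma}\label{lem:flip}
Condition on $\cF$, and let $B$ be a fixed matrix with $\|B\|\le1$. Let $\phi$
and $L\ge0$ be fixed functions on $(0,\infty)$ that vanish on
$(2/\sigma,\infty)$ and satisfy
\[
 |\phi(x)-\phi(x')|\le(L(x)+L(x'))|x-x'|\qquad\text{for all }x,x'.
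\]
Then, with $C$ depending only on $a,b$,
\begin{multline*}
 |\EE'\phi(m)D(B)|\le C(\gamma+l^{-1})\EE'|\phi(m)|+Cl^{-2}\EE'L(m)\\
 +Cn^3\,\EE'\bigl[(|\phi(m)|+L(m))\one_{\cR^c}\bigr].
\end{multline*}
\end{lemma}

\begin{proof}
Index the entries of $W$ by $\tau=(i,j)$ with $1\le i\le n<j\le2n$, so that
\[
 \cH(W)=\sum_\tau W_\tau\Delta_\tau,\qquad
 \Delta_\tau=e_ie_j^T-e_je_i^T,\qquad |W_\tau|=\frac{w_\tau}{\sqrt n}.
\]
Let $G^\tau$ and $m^\tau$ be the values of $G$ and $m$ after the sign
$\zeta_\tau$ is reversed. Put $F=GB$ and
\[
 V_\tau=\tr(\Delta_\tau GB)=F_{ji}-F_{ij},\qquad
 V'_\tau=\tr(\Delta_\tau G^\tau B).
\]

\smallskip\noindent\textit{Exchangeability.}
Reversing $\zeta_\tau$ preserves the law of the signs, so
\[
 2\EE'[\phi(m)W_\tau V_\tau]=\EE'[\phi(m)W_\tau(V_\tau-V'_\tau)]
 +\EE'[W_\tau V'_\tau(\phi(m)-\phi(m^\tau))].
\]
Bound the last difference by $(L(m)+L(m^\tau))|m-m^\tau|$, and reverse
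$\zeta_\tau$ once more in the term containing $L(m^\tau)$. Summing over $\tau$,
we obtain
\[
 |\EE'\phi(m)D(B)|\le\EE'\bigl[|\phi(m)|T_1+L(m)T_2\bigr],
\]
where
\begin{align*}
 T_1&=\Bigl|\frac1{4n}\sum_\tau W_\tau(V_\tau-V'_\tau)
       -\sigma^2m\langle F\rangle\Bigr|,\\
 T_2&=\frac1{4n}\sum_\tau|W_\tau|\,(|V_\tau|+|V'_\tau|)\,|m-m^\tau|.
\end{align*}
All resolvents here have norm at most $n$, so $T_1,T_2\le Cn^3$ always. It
remains to prove that $T_1\le C(\gamma+1/l)$ and $T_2\le C/l^2$ on $\cR$.

\smallskip\noindent\textit{The exact flip formula.}
Put $y=2W_\tau$. Then $G^\tau=G+yG\Delta_\tau G^\tau$. Taking rows $i$ and $j$,
we see that $F^\tau=G^\tau B$ satisfies, for every $q$,
\begin{align*}
 (1+yG_{ij})F^\tau_{iq}-yG_{ii}F^\tau_{jq}&=F_{iq},\\
 yG_{jj}F^\tau_{iq}+(1+yG_{ij})F^\tau_{jq}&=F_{jq}.
\end{align*}
Solving this system gives
\begin{equation}\label{eq:flip}
 V'_\tau=\frac{(1+yG_{ij})V_\tau-yS_\tau}{(1+yG_{ij})^2+y^2G_{ii}G_{jj}},
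 \qquad S_\tau=G_{ii}F_{jj}+G_{jj}F_{ii}.
\end{equation}
On $\cR$ we have $|yG_{pq}|\le1/5$, so the denominator is at least $16/25$.
With $\beta_\tau=|yG_{ij}|+y^2G_{ii}G_{jj}\le1$, it follows that
\begin{equation}\label{eq:expand}
 |V_\tau-V'_\tau-2W_\tau S_\tau|
 \le C\beta_\tau\bigl(|V_\tau|+n^{-1/2}|S_\tau|\bigr).
\end{equation}

\smallskip\noindent\textit{Summation.}
Regard $V,V',S,\beta$ as vectors indexed by $\tau$. We have
\[
 \|V\|_2\le2\|G\|_{HS},\qquad \|S\|_2\le2g\Theta,\qquad
 \|\beta\|_2\le C\bigl(n^{-1/2}\|G\|_{HS}+n^{-1}g^2\bigr).
\]
By \eqref{eq:ward}, \eqref{eq:regular} and \eqref{eq:flip}, therefore,
\begin{equation}\label{eq:norms}
 \|V\|_2+\|V'\|_2+n^{-1/2}\|S\|_2\le\frac{Cn}{\sqrt l},\qquad
 \|\beta\|_2\le C\sqrt{\frac nl}.
\end{equation}
By Cauchy--Schwarz, the error in \eqref{eq:expand} contributes at most $C/l$ to
$T_1$. The main term is $\frac1{2n^2}\sum_\tau w_\tau^2S_\tau$. Both diagonal
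blocks of $G$ have trace $nm$, so
$\sum_\tau S_\tau=2n^2m\langle F\rangle$. Hence
\[
 \Bigl|\frac1{2n^2}\sum_\tau w_\tau^2S_\tau-\sigma^2m\langle F\rangle\Bigr|
 =\frac1{2n^2}\Bigl|\sum_\tau(w_\tau^2-\sigma^2)S_\tau\Bigr|
 \le\frac{\Lambda g\Theta}{n^2}\le C_1\gamma .
\]
This proves the bound on $T_1$.

For $T_2$, note that
\[
 m^\tau-m=y\langle G\Delta_\tau G^\tau\rangle
 =\frac{W_\tau}l\tr\bigl(\Delta_\tau G^\tau(\eta G)\bigr).
\]
The bound \eqref{eq:norms} holds pointwise on $\cR$ for every matrix $B$ of norm
at most one, and so for $\eta G$. Thus
$(\sum_\tau|m^\tau-m|^2)^{1/2}\le Cn^{1/2}l^{-3/2}$, and
\[
 T_2\le Cn^{-3/2}\cdot nl^{-1/2}\cdot n^{1/2}l^{-3/2}=Cl^{-2}.\qedhere
\]
\end{proof}

\subsection{A forbidden window}

Let $\cW_l=\cM\cap\{\eps/2\le|R(l/n)|\le\eps\}$.

\begin{lemma}\label{lem:window}
There is $c_0=c_0(a,b,\eps)>0$ such that, if $l_0$ is large enough,
\[
 \PP(\cW_l)\le e^{-2c_0l^2}+n^6\,\PP(\cE_{l^*}).
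\]
\end{lemma}

\begin{proof}
In this proof $c,C$ may depend on $\eps$, but not on $\gamma$. Let
$\chi:\R\to[0,1]$ be a $(4/\eps)$-Lipschitz function that equals $1$ on
$[\eps/2,\eps]$ and vanishes outside $[\eps/4,2\eps]$. Fix a sign $\pm$ and put
\[
 \psi(x)=\chi(\pm R(\eta,x))\one_{\cM},\qquad
 \omega(x)=\eta+\sigma^2x,\qquad\omega_0=\eta_++2 .
\]
By Lemma~\ref{lem:stab}(1), $\psi(x)\ne0$ implies $c\le x\le2/\sigma$ and
$\sigma^2/4\le\omega(x)\le\omega_0$. Since $\psi$ is Lipschitz in $\log x$, it
is therefore $C$-Lipschitz in $x$.

We have $\cH(W)-\sigma^2m=G^{-1}-G_M(\omega(m))^{-1}$. Consequently
\[
 D\bigl(G_M(\omega(m))\bigr)=m_M(\omega(m))-m=m\bigl(e^{R(\eta)}-1\bigr),
\]
and so
\begin{equation}\label{eq:sign}
 \pm D\bigl(G_M(\omega(m))\bigr)\ge c\qquad\text{whenever }\psi(m)\ne0 .
\end{equation}
The matrix $G_M(\omega(m))$ depends on the signs, so we expand it. Put
$\theta_0=1-\sigma^2/(4\omega_0)$, and let $\theta(x)$ be the point of
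$[0,\theta_0]$ nearest to $1-\omega(x)/\omega_0$. If $\psi(x)\ne0$, the Neumann
series gives
\[
 G_M(\omega(x))=\frac1{\omega_0}\sum_{r\ge0}\theta(x)^rB_r,\qquad
 B_r=\bigl(\omega_0G_M(\omega_0)\bigr)^{r+1}.
\]
The matrices $B_r$ are $\cF$-measurable and have norm at most one.

For an integer $N\ge2$, Lemma~\ref{lem:flip} applies with
\[
 B=B_r,\qquad\phi=\psi^N\theta^r,\qquad L=CN(r+1)\theta_0^r\psi^{N-1}.
\]
Sum over $r$, average over $\cF$ and use \eqref{eq:sign}. Writing
$\psi=\psi(m)$, we get
\[
 \EE\psi^N\le C(\gamma+l^{-1})\EE\psi^N+CNl^{-2}\EE\psi^{N-1}+CNn^3\PP(\cB).
\]
Fix $\gamma$ small and take $l_0$ large, so that the first term on the right can
be absorbed. Then
\[
 \EE\psi^N\le h\,\EE\psi^{N-1}+CNn^3\PP(\cB),\qquad h=C_2N/l^2 .
\]
By considering whether $\psi\ge2h$, we see that
$h\psi^{N-1}\le\frac12\psi^N+\frac12(2h)^N$. Choose
$N=\lfloor l^2/(2eC_2)\rfloor\le Cn^2$. It follows that
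\[
 \EE\psi^N\le e^{-N}+Cn^5\PP(\cB).
\]
On $\cW_l$ we have $\psi=1$ for one of the two signs. Lemma~\ref{lem:regular}
finishes the proof, because $Cn^5e^{-c'\sqrt n}\le1$ for large $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{sub:completion}

On $\cE_l$, let $\eta'\ge l/n$ be the largest point at which $|R|=\eps$. Since
$R$ is $2$-Lipschitz in $\log\eta$, we have $\eps/2\le|R|\le\eps$ on
$[\eta',e^{\eps/4}\eta']$. This interval lies below $\eta_+$. By Fubini's
theorem,
\begin{equation}\label{eq:fubini}
 \PP(\cE_l)\le\frac4\eps\int_l^{n\eta_+}\PP(\cW_v)\,\frac{dv}v .
\end{equation}
Let $l\ge l_0$, and suppose that $\PP(\cE_v)\le e^{-c_0v^2}$ for all $v\ge2l$.
For $v\ge l$ we have $v^*\ge2l$ and $(v^*)^2\ge2v^2+2n^{2/3}$. Hence
Lemma~\ref{lem:window} gives
\[
 \PP(\cW_v)\le e^{-2c_0v^2}\bigl(1+n^6e^{-2c_0n^{2/3}}\bigr)\le2e^{-2c_0v^2}.
\]
By \eqref{eq:fubini}, $\PP(\cE_l)\le e^{-c_0l^2}$ if $l_0$ is large enough in
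terms of $c_0$ and $\eps$. Since $\cE_v$ is empty for $v\ge n\eta_+$, downward
induction over dyadic ranges of $l$ proves the proposition.\qed

\section{The Macroscopic Scale and Consequences}\label{sec:bulk}

\subsection{The heavy-tailed part}

Let $\bar\nu=\EE\nu_M$, $\bar m=m_{\bar\nu}=\EE m_M$ and
$\bar\rho=\rho(\bar\nu)$. Define
\[
 \rho_A=\max\{1,\bar\rho\}\in[1,1/\sigma].
\]

\begin{lemma}\label{lem:macro}
For $\eps\in(0,1/2]$ there are $c,n_0>0$, depending only on $a,b,\eps$, such
that $\PP(|\rho_M-\rho_A|>\eps)\le4e^{-cn}$ for $n\ge n_0$. For i.i.d.\ entries
with a fixed law, $\rho_A\to1$.
\end{lemma}

\begin{proof}
Use \eqref{eq:schur} and \eqref{eq:trace} with $Y=M$ and $\eta=\omega$. The
column $M_j$ is independent of $Q^{\{j\}}$ and has covariance
$(1-\sigma^2)I/n$. Thus
\[
 \EE M_j^TQ^{\{j\}}M_j\le(1-\sigma^2)\omega\bar m(\omega)+\frac1n .
\]
By Jensen's inequality,
\[
 \bar m(\omega)\Bigl(\omega+(1-\sigma^2)\bar m(\omega)+\frac1{n\omega}\Bigr)\ge1 .
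\]
Take $r=1-2/(\sigma^2n)\ge1/2$ and $\omega=\sigma^2r$. If $\bar m(\omega)\le r$,
the left side would be at most $r<1$. So \eqref{eq:rho} gives $\bar\rho\ge r$,
and $|\rho_A-\bar\rho|\le2/(\sigma^2n)\le\eps/2$.

By \eqref{eq:trace}, replacing one column of $M$ changes $m_M(\omega)$ by at
most $1/(n\omega)$. As in~\cite{GL}, the bounded differences inequality gives
\begin{equation}\label{eq:mcd}
 \PP\bigl(|m_M(\omega)-\bar m(\omega)|>u\bigr)\le2e^{-2n\omega^2u^2}.
\end{equation}
Let $r_\pm=\bar\rho\pm\eps/2$. By \eqref{eq:kappa},
\[
 \bar m(\sigma^2r_-)\ge r_-+c,\qquad\bar m(\sigma^2r_+)\le r_+-c .
\]
By \eqref{eq:mcd} and \eqref{eq:rho}, $r_-\le\rho_M<r_+$ with probability at
least $1-4e^{-cn}$.

If the entries are i.i.d.\ with a fixed law, so are the $\mu_{ij}$. By the
Marchenko--Pastur theorem~\cite[Chapter~3]{BS}, $\bar m(\omega)$ converges to
the positive root $x$ of $x(\omega+(1-\sigma^2)x)=1$. For $\omega=\sigma^2r$
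with $r>1$, this root is less than $1$. Hence $\bar\rho<r$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Constants here may depend on $\eps$. Since $c$ may be decreased, we can assume
that $l$, and hence $n$, is large. Let $\delta$ be given by
Lemma~\ref{lem:tauber} for the accuracy $\eps/4$, and put
\[
 x_\pm=\Bigl(1\pm\frac\eps2\Bigr)\frac{\pi l}{2\rho_An}.
\]
Apply Lemma~\ref{lem:macro} and Proposition~\ref{prop:local} with an accuracy
$\eps'$ much smaller than $\delta$, the latter at level $\delta nx_-\ge cl$.
Outside an event of probability $e^{-cl^2}+4e^{-cn}$, the event $\cM$ holds and
Lemma~\ref{lem:stab}(1) gives
\[
 |m(\eta)-\rho_A|\le C(a,b)(\eps'+\eta)\le\delta
 \qquad\text{for }\delta x_-\le\eta\le x_+/\delta .
\]
The last inequality holds if $l/n$ is small enough.

For $x\in\{x_-,x_+\}$, let $\nu$ place mass $1/(\rho_Anx)$ at each point
$s_j(X)/x$. Then $\int y(s^2+y^2)^{-1}d\nu=m(xy)/\rho_A$, so
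Lemma~\ref{lem:tauber} applies. At least $(1+\eps/2)(1-\eps/4)l\ge l$ singular
values of $X$ lie in $[0,x_+]$. At most $(1-\eps/2)(1+\eps/4)l<l$ of them lie in
$[0,x_-]$. Thus $x_-<s_{n+1-l}(X)\le x_+$. Multiplying by $\sqrt n$ and
decreasing $c$ gives the estimate. The last assertion is part of
Lemma~\ref{lem:macro}.
\end{proof}

\subsection{The bulk and the upper edge}

\begin{lemma}\label{lem:det}
Under \textnormal{(A1)}, for $1\le k\le n$ and $x>0$,
\[
 \PP(s_k(A)>x)\le\Bigl(\frac{en^2}{kx^2}\Bigr)^k .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the $k$th elementary symmetric function of the
numbers $s_j(A)^2$ is the sum of the squares of all $k\times k$ minors of $A$.
It is at least $s_k(A)^{2k}$. Each squared minor has mean $k!$. Hence
$\EE s_k(A)^{2k}\le\binom nk^2k!\le(en^2/k)^k$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
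Put $u=tl$. Let $c_1\le1$ be the constant in Theorem~\ref{thm:sharp} for
$\eps=1/4$. Set $C_0=\sqrt{2/c_1}$ and $c_2=c_1/(2C_0)$.

Suppose that $u<c_2n$, and let $r=\lceil C_0u\rceil$. Then
$l\le r\le2C_0u\le c_1n$. Also $c_1\min\{r^2,n\}\ge2$, because $n>1/c_2$. By
Theorem~\ref{thm:sharp},
\[
 s_{n+1-l}(A)\le s_{n+1-r}(A)\le\frac{2r}{\sqrt n}\le\frac{4C_0u}{\sqrt k}
\]
outside an event of probability
$2e^{-c_1\min\{r^2,n\}}\le e^{-c_1\min\{u^2,n\}/2}$. Since
$k\log(e+u/n)\le2n$, this is the required bound.

Suppose that $u\ge c_2n$. For $C$ large in terms of $c_2$,
Lemma~\ref{lem:det} gives
\[
 \PP\Bigl(s_k(A)>\frac{Cu}{\sqrt k}\Bigr)
 \le\Bigl(\frac{en^2}{C^2u^2}\Bigr)^k\le\Bigl(e+\frac un\Bigr)^{-k}.
\]
The last sentence of the theorem follows because $k\ge\delta n$ when
$l\le(1-\delta)n$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Put $u=tl$ and $x=u/\sqrt k$. If $l>n/2$, then $k\log(e+u/n)\le3u^2$. It
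therefore suffices to attain the exponent $Cu^2$ for $l\le n/2$, and the
exponent $Ck\log(e+u/n)$ for all $l$.

\smallskip\noindent\textit{Gaussian entries.}
These satisfy \textnormal{(A2)} with $a=b=1/2$. The eigenvalues of $A^TA$ have
density proportional to
$\prod_i\lambda_i^{-1/2}e^{-\lambda_i/2}\prod_{i<j}|\lambda_i-\lambda_j|$;
see~\cite{Edelman}. Translating all of them by $x^2$ gives
\[
 \PP(s_n(A)>x)=e^{-nx^2/2}\,\EE\prod_i\Bigl(1+\frac{x^2}{\lambda_i}\Bigr)^{-1/2}
 \ge e^{-nx^2/2}\,\EE e^{-x^2\|A^{-1}\|_{HS}^2/2}.
\]
Let $z$ be an independent standard Gaussian vector. By rotation invariance,
$\|A^{-1}z\|_2^2$ is distributed as a ratio $\chi_n^2/\chi_1^2$ of independent
variables. Given $A$, it is at least $\frac12\|A^{-1}\|_{HS}^2$ with probability
at least $1/12$, by the Paley--Zygmund inequality. Hence
$\|A^{-1}\|_{HS}^2\le Cn$ with probability at least $1/2$. For $l\le n/2$ we
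have $1\le nx^2\le2u^2$, so $\PP(s_k(A)>x)\ge e^{-Cu^2}$.

\smallskip\noindent\textit{Planted large entries.}
For a large absolute constant $C_0$, put
\[
 y=C_0\Bigl(e+\frac un\Bigr)\frac n{\sqrt k},\qquad p=\frac1{2y^2},\qquad
 v=\frac1{\sqrt{2(1-p)}}.
\]
Let each entry be symmetric, with absolute value $y$ with probability $p$, and
$v$ otherwise. Then \textnormal{(A1)--(A2)} hold with $a=b=1/2$. The probability
that exactly $k$ entries have absolute value $y$, and that they lie in distinct
rows and columns, is
\[
 \binom nk^2k!\,p^k(1-p)^{n^2-k}\ge\Bigl(\frac{n^2p}{ek}\Bigr)^ke^{-k}
 =\Bigl(2e^2C_0^2\Bigl(e+\frac un\Bigr)^2\Bigr)^{-k}.
\]
Given their positions, the remaining entries form a matrix of norm at most
$C\sqrt n$ with probability at least $1/2$. In that case
$s_k(A)\ge y-C\sqrt n\ge y/2>x$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
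The upper bound is Theorem~\ref{thm:main} with $t=1$. Apply
Theorem~\ref{thm:sharp} with $\eps=\sigma$, and call its constant $c_1$. Since
$\rho_A\le1/\sigma$, we obtain $s_{n+1-l}(A)\ge\sigma l/(2\sqrt n)$ with the
required probability for $l\le c_1n$. For larger $l$, compare with the index
$\lfloor c_1n\rfloor$ by monotonicity. Bounded values of $n$ are covered by
increasing $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Append to $A'$ independent copies of its first column until it becomes an
$N\times N$ matrix $\tilde A$. Adding columns does not decrease $s_k$, and
$k=N+1-d$. Apply Theorem~\ref{thm:main} to $\tilde A$ with $d$ in place of $l$.
\end{proof}

\begin{thebibliography}{AGKW09}

\bibitem[Agg19]{Aggarwal} A.~Aggarwal, \emph{Bulk universality for generalized Wigner matrices with few moments}, Probab. Theory Related Fields \textbf{173} (2019), 375--432.

\bibitem[AGKW09]{AGKW} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel, \emph{On Bernoulli decompositions for random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields \textbf{143} (2009), 219--238.

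\bibitem[BS10]{BS} Z.~Bai and J.~W. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.

\bibitem[Bia97]{Biane} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem[CMS13]{CMS} C.~Cacciapuoti, A.~Maltsev and B.~Schlein, \emph{Local Marchenko--Pastur law at the hard edge of sample covariance matrices}, J. Math. Phys. \textbf{54} (2013), 043302.

\bibitem[Cha07]{Chatterjee} S.~Chatterjee, \emph{Stein's method for concentration inequalities}, Probab. Theory Related Fields \textbf{138} (2007), 305--321.

\bibitem[DSW24]{DSW} G.~Dai, Z.~Su and H.~Wang, \emph{Quantitative estimates of the singular values of random i.i.d.\ matrices}, arXiv:2412.18912.

\bibitem[Ede88]{Edelman} A.~Edelman, \emph{Eigenvalues and condition numbers of random matrices}, SIAM J. Matrix Anal. Appl. \textbf{9} (1988), 543--560.

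\bibitem[ESY09]{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T. Yau, \emph{Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices}, Ann. Probab. \textbf{37} (2009), 815--852.

\bibitem[FP26]{FP} M.~Fernandez V and A.~R. Polavarapu, \emph{Intermediate singular values of random matrices under second-moment and anti-concentration assumptions}, arXiv:2608.30722.

\bibitem[GL09]{GL} A.~Guntuboyina and H.~Leeb, \emph{Concentration of the spectral measure of large Wishart matrices with dependent entries}, Electron. Commun. Probab. \textbf{14} (2009), 334--342.

\bibitem[HKR18]{HKR} Y.~He, A.~Knowles and R.~Rosenthal, \emph{Isotropic self-consistent equations for mean-field random matrices}, Probab. Theory Related Fields \textbf{171} (2018), 203--249.

\bibitem[KM23]{KM} A.~Kafetzopoulos and A.~Maltsev, \emph{Local Marchenko--Pastur law at the hard edge of the sample covariance ensemble}, J. Math. Phys. \textbf{64} (2023), 123501.

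\bibitem[KY17]{KY} A.~Knowles and J.~Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields \textbf{169} (2017), 257--352.

\bibitem[Ngu18]{Nguyen} H.~H. Nguyen, \emph{Random matrices: overcrowding estimates for the spectrum}, J. Funct. Anal. \textbf{275} (2018), 2197--2224.

\bibitem[NV18]{NV} H.~H. Nguyen and V.~H. Vu, \emph{Normal vector of a random hyperplane}, Int. Math. Res. Not. (2018), no.~6, 1754--1778.

\bibitem[RV08]{RV} M.~Rudelson and R.~Vershynin, \emph{The least singular value of a random square matrix is $O(n^{-1/2})$}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 893--896.

\bibitem[Sza90]{Szarek90} S.~J. Szarek, \emph{Spaces with large distance to $\ell_\infty^n$ and random matrices}, Amer. J. Math. \textbf{112} (1990), 899--942.

\bibitem[Sza91]{Szarek91} S.~J. Szarek, \emph{Condition numbers of random matrices}, J. Complexity \textbf{7} (1991), 131--149.

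\bibitem[Tal96]{Talagrand} M.~Talagrand, \emph{A new look at independence}, Ann. Probab. \textbf{24} (1996), 1--34.

\bibitem[Tat18]{Tatarko} K.~Tatarko, \emph{An upper bound on the smallest singular value of a square random matrix}, J. Complexity \textbf{48} (2018), 119--128.

\bibitem[Ver18]{Vershynin} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\bibitem[Wei17]{Wei} F.~Wei, \emph{Upper bound for intermediate singular values of random matrices}, J. Math. Anal. Appl. \textbf{445} (2017), 1530--1547.

\end{thebibliography}

\end{document}
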